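\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gC}{\mathfrak C}
\newcommand{\genus}{\mathfrak g}
\newcommand{\nd}[1]{\mathcal N(\gD_{#1})}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Riemann--Roch proof of a mean value theorem]
{A Riemann--Roch proof of the mean value theorem
for class numbers of quadratic extensions
of a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a global function field of odd characteristic.
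Taniguchi determined the mean value of the class numbers of the
quadratic extensions of $k$ with prescribed completions at finitely
many places. We give a short proof of his theorem,
with a power-saving error term, by means of
the Riemann--Roch theorem and inclusion--exclusion.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a global function field whose constant field has odd order $q$.
Write $\zeta_k(s)$ for its zeta function, $\gM$ for its set of places,
and $q_v$ for the order of the residue field at $v\in\gM$.
The class number $h_K$ of a function field $K$ is the order of its
group of divisor classes of degree zero.
We average $h_L$ over the quadratic extensions $L/k$
whose relative discriminant has a given norm $\nd{L}$.

The full statement, which allows local conditions on $L$,
is Theorem \ref{thm:mv}. Without local conditions it reads as follows.

\begin{thm}\label{thm:intro}
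As $n\to\infty$,
$$
\frac{1}{q^{3n}}\sum_{\substack{[L:k]=2\\ \nd{L}=q^{2n}}}h_L
=\frac{2h_k^2}{q-1}\,\zeta_k(2)
\prod_{v\in\gM}(1-q_v^{-2}-q_v^{-3}+q_v^{-4})+O(q^{-n/2}).
$$
\end{thm}

The limit formula, with local conditions, is the main theorem of
Taniguchi \cite[Theorem 7.7]{Ta}. He computed the principal part of
the adelic zeta function of the space of binary quadratic forms,
and then applied a local theory and a filtering process.
We neither use nor reprove his results on that zeta function.

Averages of class numbers go back to conjectures of Gauss, which were
settled by Lipschitz and Siegel \cite{Si}. For quadratic extensions
of number fields see Goldfeld--Hoffstein \cite{GH} and
Datskovsky \cite{Da}. Over function fields, mean values of quadratic
$L$-functions were obtained by Hoffstein--Rosen \cite{HR} for
$\F_q(t)$, using metaplectic Eisenstein series, and by
Fisher--Friedberg \cite{FF} for general $k$, using double Dirichlet series.

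The works closest to ours are those of Andrade and Thunder,
who estimate character sums directly.
Andrade \cite{An} treats monic discriminants of odd degree over
$\F_q(t)$ with $q\equiv1\pmod 4$. He uses an approximate functional
equation and the Riemann hypothesis for curves.
Thunder \cite{Th1}, \cite{Th2} treats general $k$.
The case $s=1$ of \cite[Corollary 1]{Th1} is
Theorem \ref{thm:intro} with error $O(q^{-n/2+\varepsilon n})$.
That corollary imposes no local conditions, but it covers other values of
$s$ and also characteristic two. Thunder's method involves the Riemann
hypothesis for curves, a P\'olya--Vinogradov inequality over $k$,
a study of which divisors are discriminants, and separate
estimates for square and non-square divisors.

Our proof needs none of these, and it uses no reciprocity law
or analytic continuation. We apply the Riemann--Roch theorem
to each of $L$ and $k$.
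On $L$, it expresses $h_L$ exactly through numbers of effective divisors
of degree about $n$, and hence through the values $\chi_L(A)$
of the quadratic character for $\deg A\le n+O(1)$.
On $k$, it shows that the radicands of the fields $L$ are drawn from
vector spaces which are exactly equidistributed modulo every divisor
of degree up to $2n-O(1)$. The gap between $n$ and $2n$ is wide enough
to sieve for square-free radicands with trivial bounds.
The outcome is a single estimate, Proposition \ref{prop:sieve},
which handles all $A$ and all local conditions at once.

The ingredients are classical, and our contribution is to show that they
suffice. Averaging a character over the discriminant first
is the method of \cite{Si}, and equidistribution of polynomials in
residue classes underlies the elementary average over all,
not necessarily square-free, discriminants in \cite{HR}.
Lemma \ref{lem:h} is a known identity, used for instance in the study of
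non-special divisors \cite[Section 3]{BL}; it takes the place of the
approximate functional equation of \cite{An}.
Lemma \ref{lem:par} is standard Kummer theory
(compare \cite[Proposition 2]{Th1}).
The sieve is the usual one for square-free integers, and
local densities are read off from a surjective restriction map as in
Poonen \cite{Po}.

Section \ref{sec:nt} fixes notation and lists the textbook facts we assume.
Section \ref{sec:q} contains the formula for $h_L$ and the
parametrization of the fields $L$.
The Euler product is computed in Section \ref{sec:l},
and Section \ref{sec:mv} completes the proof.

\section{Notation}\label{sec:nt}

Let $K$ be a function field with full constant field $\F_q$ and
genus $\genus_K$. For a divisor $A=\sum_v A_v\,v$ of $K$ put
$$
|A|=q^{\deg A},\qquad
H^0(A)=\{f\in K^\times\mid (f)+A\ge0\}\cup\{0\},\qquad
\ell(A)=\dim_{\F_q}H^0(A).
$$
The class of $A$ contains $(q^{\ell(A)}-1)/(q-1)$ effective divisors.
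We write $a_m(K)$ for the number of effective divisors of degree $m$.
A divisor $E$ is \emph{square-free} if every $E_v$ is $0$ or $1$,
and then $\mu(E)=(-1)^{\#\supp E}$.

For the base field $k$ we abbreviate
$$
\genus=\genus_k,\qquad \gC_k=\frac{h_k}{q-1},\qquad
\kappa=q^{1-\genus}\gC_k.
$$
The completion of $k$ at $v$ is $k_v$, with ring of integers $\co_v$
and uniformizer $\pi_v$. We give $\co_v$ the Haar measure $dx$ of
total mass one. Quadratic extensions $L$ are taken inside a fixed
algebraic closure of $k$. The discriminant $\gD_L$ is a divisor of $k$,
and $\nd{L}=|\gD_L|$.

We use the following facts; see \cite[Chapters 1, 3 and 5]{St}.
\begin{enumerate}[\rm (a)]
\item
(Riemann--Roch.) A canonical divisor $W$ of $K$ has degree
$2\genus_K-2$, and $\ell(A)=\deg A+1-\genus_K+\ell(W-A)$ for all $A$.
The last term vanishes if $\deg A>2\genus_K-2$.
\item
(F.~K.~Schmidt.) $K$ has exactly $h_K$ divisor classes of each degree.
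\item
(Kummer, Hurwitz.) The discriminant of a quadratic extension
$L=k(\sqrt f)$ is the sum of the places where $f$ has odd order.
If its degree is $2n>0$, then $L$ has constant field $\F_q$ and
$\genus_L=n+2\genus-1$.
\end{enumerate}
Only finitely many classes of $k$ have degree in $[0,2\genus-2]$,
and $\ell$ vanishes in negative degree. So (a) and (b) give
\begin{equation}\label{eq:count}
q^{\ell(A)}-1\ll|A|,\qquad a_m(k)=\kappa q^m+O(1)
\end{equation}
for all divisors $A$ of $k$ and all $m\ge0$.
Implied constants depend only on $k$ and on the finite set $S$
fixed in Section \ref{sec:l}.

\section{Quadratic extensions and their class numbers}\label{sec:q}

\subsection{The class number}

Let $L/k$ be a quadratic extension with constant field $\F_q$.

\begin{lem}\label{lem:h}
$h_L=a_{\genus_L}(L)-q\,a_{\genus_L-2}(L)$.
\end{lem}

\begin{proof}
Let $W$ be the canonical class of $L$. As $C$ runs over the $h_L$
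classes of degree $\genus_L$, the class $W-C$ runs over those of degree
$\genus_L-2$. By Riemann--Roch, $\ell(C)=\ell(W-C)+1$, that is,
$$
\frac{q^{\ell(C)}-1}{q-1}-q\,\frac{q^{\ell(W-C)}-1}{q-1}=1.
$$
Now sum over $C$.
\end{proof}

Put $\chi_L(v)=1,-1,0$ according as $v$ is split, inert or ramified in
$L$. For $A\ge0$ put $\chi_L(A)=\prod_v\chi_L(v)^{A_v}$,
where $0^0=1$ here and below. In all three cases
$$
\prod_{w\mid v}(1-t^{\deg w})=(1-t^{\deg v})(1-\chi_L(v)t^{\deg v}).
$$
Inverting, multiplying over $v$, and comparing the coefficients of $t^m$
in these formal power series, we get
\begin{equation}\label{eq:conv}
a_m(L)=\sum_{\substack{A\ge0\\ \deg A\le m}}\chi_L(A)\,a_{m-\deg A}(k).
\end{equation}

\subsection{The parametrization}

For $n\ge1$, fix a set $\cP_n$ of $h_k$ divisors representing the
classes of degree $n$ of $k$.

\begin{lem}\label{lem:par}
Consider the pairs $(M,f)\in\cP_n\times k^\times$ for which
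$(f)+2M$ is square-free. The map $(M,f)\mapsto k(\sqrt f)$
sends them onto the quadratic extensions $L$ with $\nd{L}=q^{2n}$,
and each fiber has $(q-1)/2$ elements.
\end{lem}

\begin{proof}
For such a pair $(f)+2M$ has degree $2n>0$. Hence $f$ is not a square,
and $(f)+2M$ is the discriminant of $k(\sqrt f)$ by (c).

Conversely, let $L=k(\sqrt{f_0})$ with $\deg\gD_L=2n$.
By (c), $\gD_L=(f_0)+2M_0$ for a divisor $M_0$ of degree $n$.
The $f$ with $k(\sqrt f)=L$ are the elements $f_0z^2$ with
$z\in k^\times$, and $\gD_L=(f_0z^2)+2(M_0-(z))$.
Exactly $q-1$ elements $z$ satisfy $M_0-(z)\in\cP_n$,
and they give $(q-1)/2$ values of $z^2$.
\end{proof}

\section{Local theory}\label{sec:l}

The group $k_v^\times$ has four square classes $\beta_v$. They index the
extensions $k_{v,\beta_v}=k_v(\sqrt{\beta_v})$ of degree at most two.
Fix a finite, possibly empty, set $S\subset\gM$ and a tuple
$\beta_S=(\beta_v)_{v\in S}$. The notation $L\sim\beta_S$ means that the
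completion of $L$ above $v$ is $k_{v,\beta_v}$ for each $v\in S$.
For $L=k(\sqrt f)$, this says that $f\in\beta_v$ for each $v\in S$.

Let $\chi_v:\co_v\to\{0,\pm1\}$ be the quadratic residue symbol
modulo $\pi_v$, and put
$$
U_v=
\begin{cases}
\co_v\setminus\pi_v^2\co_v & v\notin S,\\
(\co_v\setminus\pi_v^2\co_v)\cap\beta_v & v\in S.
\end{cases}
$$
By Hensel's lemma, a unit $x$ is a square exactly when $\chi_v(x)=1$.
Hence $U_v$ is a union of residue classes modulo $\pi_v^2$.
The following table gives, for each square class, the value of $\chi_v$ on
$(\co_v\setminus\pi_v^2\co_v)\cap\beta_v$, the measure $c_{\beta_v}$
of this set, and the number
$b_{\beta_v}=(1-q_v^{-2})\,c_{\beta_v}/(1-\chi_vq_v^{-1})$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
k_{v,\beta_v} & \chi_v & c_{\beta_v} & b_{\beta_v}\\ \hline
k_v & 1 & \frac12(1-q_v^{-1}) & \frac12(1-q_v^{-2})\\
\text{unramified quadratic} & -1 & \frac12(1-q_v^{-1})
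  & \frac12(1-q_v^{-1})^2\\
\text{ramified (two classes)} & 0 & \frac12q_v^{-1}(1-q_v^{-1})
  & \frac12q_v^{-1}(1-q_v^{-1})(1-q_v^{-2})
\end{array}
$$
The four values of $b_{\beta_v}$ add up to
$1-q_v^{-2}-q_v^{-3}+q_v^{-4}$.
Put $b_{\beta_S}=\prod_{v\in S}b_{\beta_v}$,
$c_{\beta_S}=\prod_{v\in S}c_{\beta_v}$, and
$$
\Pi=\zeta_k(2)\,b_{\beta_S}
\prod_{v\notin S}(1-q_v^{-2}-q_v^{-3}+q_v^{-4}).
$$
For an effective divisor $A$ of $k$ define
$$
\rho(A)=\prod_{v\in\gM}\int_{U_v}\chi_v(x)^{A_v}\,dx.
$$
The factors outside $S\cup\supp A$ equal $1-q_v^{-2}$,
so the product converges. From now on, sums over $A$ run over
effective divisors of $k$.

\begin{lem}\label{lem:rho}
For $m\ge0$,
$$
\sum_{\deg A\le m}|\rho(A)|\ll q^{m/2},\qquad
\sum_{\deg A\le m}\frac{\rho(A)}{|A|}=\Pi+O(q^{-m/2}).
$$
\end{lem}

\begin{proof}
If $v\notin S$ and $A_v$ is odd, the factor at $v$ is
$\int_{\co_v^\times}\chi_v(x)\,dx=0$. Thus $\rho(A)=0$ unless
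$A=A'+2A''$ with $A'$ square-free and supported in $S$, and $A''\ge0$.
By \eqref{eq:count} there are $O(q^{m/2})$ such $A$ of degree at most $m$.
As $|\rho(A)|\le1$, the first estimate follows.

Consequently $\sum_A\rho(A)/|A|$ converges absolutely, and the terms of
degree greater than $m$ contribute $O(q^{-m/2})$. Since $\rho(0)>0$ and
$\rho(A)/\rho(0)$ is multiplicative,
$$
\sum_A\frac{\rho(A)}{|A|}
=\prod_{v\in\gM}\sum_{j\ge0}q_v^{-j}\int_{U_v}\chi_v(x)^j\,dx
=\prod_{v\in\gM}\int_{U_v}\frac{dx}{1-\chi_v(x)q_v^{-1}}.
$$
By the table, $(1-q_v^{-2})$ times the last integral is $b_{\beta_v}$
for $v\in S$, and is the sum of the four values of $b_{\beta_v}$ for
$v\notin S$. So the product is $\Pi$.
\end{proof}

\section{The mean value theorem}\label{sec:mv}

For $n\ge1$, let $\cF_n$ be the set of quadratic extensions
$L\sim\beta_S$ with $\nd{L}=q^{2n}$.

\subsection{The sieve}

\begin{prop}\label{prop:sieve}
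Uniformly for $n\ge1$ and $A\ge0$,
$$
\sum_{L\in\cF_n}\chi_L(A)=2\kappa\,\rho(A)\,q^{2n}+O(q^n|A|^{1/2}).
$$
\end{prop}

\begin{proof}
Put $B=A+2\sum_{v\in S}v$ and $T=\supp B$. Fix $M\in\cP_n$.
For $f\in H^0(2M)$ put $f_v=\pi_v^{2M_v}f\in\co_v$ and
$$
\phi(f)=\prod_{v\in T}\mathbf 1_{U_v}(f_v)\,\chi_v(f_v)^{A_v}.
$$
If $f\ne0$, then $f_v$ lies in the square class of $f$, and
$\ord_vf_v$ is the coefficient of $v$ in $(f)+2M$.
Hence $f_v\in U_v$ for all $v\in\gM$ if and only if $(f)+2M$ is
square-free and $L=k(\sqrt f)$ satisfies $L\sim\beta_S$.
In that case $\chi_v(f_v)=\chi_L(v)$ for all $v$, so $\phi(f)=\chi_L(A)$.
Lemma \ref{lem:par} therefore gives
\begin{equation}\label{eq:M}
\sum_{L\in\cF_n}\chi_L(A)=\frac{2}{q-1}\sum_{M\in\cP_n}\Sigma_M,
\end{equation}
where $\Sigma_M$ is the sum of $\phi(f)$ over the nonzero $f\in H^0(2M)$
with $\ord_vf_v\le1$ for all $v\notin T$. By inclusion--exclusion,
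$$
\Sigma_M=\sum_E\mu(E)\,\Sigma_{M,E},\qquad
\Sigma_{M,E}=\sum_{0\ne f\in H^0(2M-2E)}\phi(f),
$$
where $E$ runs over the square-free divisors supported outside $T$.

Consider the $\F_q$-linear map
$$
H^0(2M-2E)\longrightarrow R=\prod_{v\in T}\co_v/\pi_v^{B_v}\co_v,
\qquad f\longmapsto(f_v)_{v\in T},
$$
whose kernel is $H^0(2M-2E-B)$. The formula for $\phi$ defines a
function on $R$. Indeed, for $v\in S$ we have $B_v\ge2$.
For $v\in T\setminus S$ we have $B_v=A_v\ge1$, and the factor
$\mathbf 1_{U_v}$ can be dropped because $\chi_v$ vanishes on non-units.
The mean of this function over $R$ is
$$
\rho_T=\prod_{v\in T}\int_{U_v}\chi_v(x)^{A_v}\,dx.
$$

Put $e=n-\genus-\frac12\deg B$. If $\deg E\le e$, then
$\deg(2M-2E-B)\ge2\genus$. By Riemann--Roch, $H^0(2M-2E)$ then has
$q^{2n+1-\genus}|E|^{-2}$ elements, and the kernel has codimension
$\deg B=\dim_{\F_q}R$. So the map is onto, its fibers have equal size, and
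\begin{equation}\label{eq:E}
\Sigma_{M,E}=\rho_T\,q^{2n+1-\genus}|E|^{-2}+O(1),
\end{equation}
where the error accounts for the omitted term $f=0$.
If $\deg E>e$, we use \eqref{eq:E} with the error $O(q^{2n}|E|^{-2})$
instead. This holds trivially, by $|\phi|\le1$ and \eqref{eq:count}.
There are $O(q^j)$ divisors $E$ of degree $j$. So, whatever the sign
of $e$, the errors add up to
$$
\ll\sum_{0\le j\le e}q^j+q^{2n}\sum_{j>e}q^{-j}
\ll q^e+q^{2n-e}\ll q^n|A|^{1/2}.
$$
Finally,
$\rho_T\sum_E\mu(E)|E|^{-2}=\rho_T\prod_{v\notin T}(1-q_v^{-2})=\rho(A)$.
Therefore
$$
\Sigma_M=\rho(A)\,q^{2n+1-\genus}+O(q^n|A|^{1/2}).
$$
Insert this in \eqref{eq:M} and use $\#\cP_n=h_k$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:mv}
Let $k$ be a global function field of odd characteristic, $S$ a finite set
of places, and $\beta_S$ any tuple of local conditions. As $n\to\infty$,
$$
\frac{1}{q^{3n}}\sum_{\substack{L\sim\beta_S\\ \nd{L}=q^{2n}}}h_L
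=2\gC_kh_k\zeta_k(2)\,b_{\beta_S}
\prod_{v\notin S}(1-q_v^{-2}-q_v^{-3}+q_v^{-4})+O(q^{-n/2}).
$$
\end{thm}

\begin{proof}
Let $m\ge0$. For $\deg A\le m$, \eqref{eq:count} gives
$a_{m-\deg A}(k)=\kappa q^m|A|^{-1}+O(1)\ll q^m|A|^{-1}$.
Sum \eqref{eq:conv} over $L\in\cF_n$, and apply
Proposition \ref{prop:sieve} and then Lemma \ref{lem:rho}:
\begin{align*}
\sum_{L\in\cF_n}a_m(L)
&=2\kappa^2q^{2n+m}\sum_{\deg A\le m}\frac{\rho(A)}{|A|}
+O\Bigl(\sum_{\deg A\le m}
\bigl(q^{2n}|\rho(A)|+q^{n+m}|A|^{-1/2}\bigr)\Bigr)\\
&=2\kappa^2\,\Pi\,q^{2n+m}+O(q^{2n+m/2}+q^{n+3m/2}).
\end{align*}
Every $L\in\cF_n$ has genus $n+2\genus-1$. For $n\ge3$ we may take
$m=n+2\genus-1$ and $m=n+2\genus-3$, and Lemma \ref{lem:h} yields
$$
\sum_{L\in\cF_n}h_L
=2\kappa^2\,\Pi\,(q-1)\,q^{3n+2\genus-2}+O(q^{5n/2}).
$$
Since $\kappa^2(q-1)q^{2\genus-2}=\gC_kh_k$, this is the assertion.
\end{proof}

Theorem \ref{thm:intro} is the case $S=\emptyset$.
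The case $A=0$ of Proposition \ref{prop:sieve} counts the fields
themselves:
$$
\#\cF_n=2q^{1-\genus}\gC_k\,c_{\beta_S}
\prod_{v\notin S}(1-q_v^{-2})\cdot q^{2n}+O(q^n).
$$
The main term here is the one quoted without proof in \cite[Section 7]{Ta}.
Dividing by this count, we also recover the normalized mean value
given there.

\begin{cor}
As $n\to\infty$,
$$
\frac{1}{q^n\,\#\cF_n}\sum_{L\in\cF_n}h_L
=q^{\genus-1}h_k\zeta_k(2)\,\frac{b_{\beta_S}}{c_{\beta_S}}
\prod_{v\notin S}\frac{1+q_v^{-1}-q_v^{-3}}{1+q_v^{-1}}+O(q^{-n/2}).
$$
\end{cor}

\end{document}
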